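\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\E{\mathbf{E}\,}
\def\P{\mathbf{P}}
\def\Tr{\mathrm{Tr}\,}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\si{\sigma}
\def\CX{\mathcal{X}}
\def\CR{\mathcal{R}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip{\it Proof.} }

\begin{document}

\title{Upper Tail of the Spectral Norm of Large Wigner Random Matrices\\ and Exact Zones of Its Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A^{(n)}$ be an $n\times n$ real symmetric Wigner matrix built from copies of a random variable $a$ of mean zero and variance one. We compare the probability $\P\{\|A^{(n)}\|>2+xn^{-2/3}\}$ with its Gaussian counterpart when $x$ grows with $n$.

For $0<\gamma\le2$, we prove that their ratio tends to one for all $0\le x=o(n^{\gamma/3})$ if and only if $\E\exp(c|a|^\gamma)<\infty$ for some $c>0$. The relative error is then $O(\sqrt{1+x}\,n^{-1/3})$. For sub-Gaussian entries this covers all moderate deviations. For regularly varying tails of order $o(t^{-4})$, we find the asymptotics uniformly in all $x\ge0$. The law of $a$ need not be symmetric. The proof applies the Lindeberg method to the soft spectral edge of Batson, Spielman and Srivastava.
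\end{abstract}

\section{Introduction}

The extreme eigenvalues of a large random matrix depend very little on the law of its entries, as long as only typical events are considered. Sufficiently rare events do depend on this law. We determine where one regime gives way to the other.

Let $A^{(n)}=(a_{ij}/\sqrt n)$ be a real symmetric Wigner matrix with entries $a_{ij}$ of variance one. For the Gaussian Orthogonal Ensemble (GOE), C. Tracy and H. Widom \cite{TW} found the limit
\[
\lim_{n\to\infty}\P\{\lambda_{\max}\le 2+xn^{-2/3}\}=F_1(x). \tag{1.1}
\]
The method of high moments of Ya. Sinai and A. Soshnikov \cite{SS,S} extended (1.1) to symmetric sub-Gaussian entries. A. Ruzmaikina \cite{R} adapted it to polynomial tails. Completing this approach, O. Khorunzhiy \cite{Kh} proved that for symmetric entries with a finite moment of some order greater than $12$, and for fixed $x>0$,
\[
\limsup_{n\to\infty}\P\{\|A^{(n)}\|>2(1+xn^{-2/3})\}\le\inf_{\chi>0}\mathcal L(\chi)e^{-x\chi}, \tag{1.2}
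\]
where $\mathcal L$ is a limit of normalized moments of GOE.

For fixed $x$ the problem has since been solved. J. O. Lee and J. Yin \cite{LY} showed that (1.1) holds if and only if
\[
\lim_{t\to\infty}t^4\,\P\{|a_{12}|>t\}=0. \tag{1.3}
\]
S. Diaconu \cite{D} treated the case of a positive limit in (1.3). When all moments exist, K. Schnelli and Y. Xu \cite{SX} obtained the rate $n^{-1/3+o(1)}$ in (1.1).

At the other extreme, $x\asymp n^{2/3}$, the logarithm of the probability is known to leading order. See \cite{Au} for stretched exponential tails and \cite{GH,AGH,CDG} for sub-Gaussian ones. In particular, N. Cook, R. Ducatez and A. Guionnet \cite{CDG} showed that the sub-Gaussian rate function agrees with that of GOE near the edge. This determines the probability up to a factor $e^{o(n)}$.

Less is known in between. For symmetric sub-Gaussian entries there is the bound $C\exp(-cx^{3/2})$ of O. Feldheim and S. Sodin \cite{FS}. The closest result to ours is due to L. Erd\H os and Y. Xu \cite{EX}. Assuming that all moments exist, they proved the bound $Cx^{-3/4}\exp(-\frac23x^{3/2})$ for $1\le x\le M(\log n)^{2/3}$. In this range, the error of their comparison with GOE is $n^{-1/6+o(1)}$ times this bound.

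Our aim is to compare the two probabilities up to a factor $1+o(1)$ in the whole zone where this is possible. The results are counterparts of the theorems of Cram\'er, Linnik and Nagaev on sums of independent random variables (see \cite{N}).

\section{Main results and outline of the proof}

Let $a_{ij}$, $1\le i\le j$, be independent copies of a real random variable $a$, and let
\[
A_{ij}=A_{ji}=\frac{a_{ij}}{\sqrt n},\quad 1\le i\le j\le n,\qquad \E a=0,\quad \E a^2=1. \tag{2.1}
\]
We write $T(t)=\P\{|a|>t\}$. Let $W$ be the GOE matrix with variances $1/n$ off the diagonal and $2/n$ on it. The symbol $\La$ stands either for the spectral norm or for the largest eigenvalue; all statements hold for both. Put
\[
P_n(y)=\P\{\La(A)>y\},\qquad Q_n(y)=\P\{\La(W)>y\}.
\]

\head{Theorem 2.1.} {\it Let $\ell\ge0$ be a non-decreasing function such that $\ell(t)/t^2$ is non-increasing on $[1,\infty)$ and $\ell(t)/\log t\to\infty$. The following are equivalent.

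(i) $\E\exp\{c\,\ell(|a|)\}<\infty$ for some $c>0$.

(ii) There are $c,C>0$ such that for all large $n$ and all $x\ge0$ with $x^{3/2}\le c\,\ell(\sqrt n)$,
\[
\left|\frac{P_n(2+xn^{-2/3})}{Q_n(2+xn^{-2/3})}-1\right|\le C\,\frac{\sqrt{1+x}}{n^{1/3}}. \tag{2.2}
\]

(iii) The ratio in (2.2) tends to $1$ along every sequence $x_n\ge0$ with $x_n^{3/2}=o(\ell(\sqrt n))$.}

\medskip
The next theorem treats polynomial tails and describes what happens outside the zone of universality. Put $\theta(y)=(y+\sqrt{y^2-4})/2$ for $y\ge2$ and $\theta(y)=1$ for $y<2$. Let
\[
I_\gamma=\inf\Big\{\sum_{i\le j}|B_{ij}|^\gamma:\ B\text{ is a finite real symmetric matrix},\ \|B\|=1\Big\}.
\]
Clearly $I_\gamma\le1$. Since $\|B\|\le\sum_{i\le j}|B_{ij}|$, we have $I_\gamma=1$ for $\gamma\le1$.

\head{Theorem 2.2.} {\it Assume (1.3).

(a) For every $D>0$ there is $\delta>0$ such that, uniformly in $y\ge2$,
\[
P_n(y)=(1+o(1))\,Q_n(y)+O\big(n^2T(\delta\sqrt n)+n^{-D}\big). \tag{2.3}
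\]

(b) If $T$ is regularly varying, then, uniformly in $y\ge2$,
\[
P_n(y)=(1+o(1))\Big(Q_n(y)+\frac{n^2}{2}\,T\big(\theta(y)\sqrt n\big)\Big). \tag{2.4}
\]

(c) Let $-\log T$ be regularly varying of index $\gamma\in(0,2)$. If $\gamma>1$, let the law of $a$ be symmetric. Then, uniformly on bounded subsets of $[2,\infty)$,}
\[
P_n(y)=(1+o(1))\,Q_n(y)+T\big(\theta(y)\sqrt n\big)^{I_\gamma+o(1)}. \tag{2.5}
\]

Both theorems rest on the following estimate, which is designed for truncated entries. Their laws may differ and may depend on $n$.

\head{Theorem 2.3.} {\it For every $K$ there are $c,C>0$ with the following property. Let $X=(\xi_{ij}/\sqrt n)$ be real symmetric, where $\xi_{ij}$, $i\le j$, are independent and centered, and $\E\xi_{ij}^2=1$ for $i<j$. Suppose that for some $U\ge1$,
\[
\max_{i\le j}\E|\xi_{ij}|^3\exp(\xi_{ij}^2/U^2)\le K,\qquad L:=n/U^2\ge C\log n. \tag{2.6}
\]
Put $V=\max_{i<j}\E\xi_{ij}^4$. If $x\ge-1/2$, $(1+x)^{3/2}\le cL$ and $V\sqrt{1+x}\le cn^{1/3}$, then}
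\[
\left|\frac{\P\{\La(X)>2+xn^{-2/3}\}}{Q_n(2+xn^{-2/3})}-1\right|\le CV\,\frac{\sqrt{1+x}}{n^{1/3}}. \tag{2.7}
\]

{\it Remarks.}

1. If $\E|a|^p<\infty$ with $p\ge4$, then (2.3) gives $P_n(y)=(1+o(1))Q_n(y)+o(n^{2-p/2})$. Under the moment condition of \cite{Kh}, the Gaussian tail is therefore exact at least down to probabilities $n^{-4}$. The bound (1.2) follows from (2.3) and Markov's inequality for the traces of powers of $W$.

2. The choice $\ell(t)=t^\gamma$ gives the zones $x=o(n^{\gamma/3})$. For sub-Gaussian entries, (2.2) says that $P_n(y)/Q_n(y)=1+O(\sqrt{y-2}+n^{-1/3})$ on a fixed interval $[2,2+c]$. Near the edge, this replaces the factor $e^{o(n)}$ of \cite{CDG} by a bounded one.

3. It is known that $\log Q_n(2+xn^{-2/3})\sim-\frac23x^{3/2}$ when $1\ll x\ll n^{2/3}$ \cite{BBBK,B}. Theorem 2.1 extends this to every sub-Gaussian law. If $-\log T(t)\sim bt^\gamma$ in case (c), then (2.5) shows that universality ends at $x\sim(3bI_\gamma/2)^{2/3}n^{\gamma/3}$.

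\medskip
We now outline the proof. We replace $\La$ by the point $\mu>\La$ at which the normalized trace of the resolvent equals $1.05$. This is the barrier of J. Batson, D. Spielman and N. Srivastava \cite{BSS}, which was used for random matrices in \cite{SV} under the name of the soft spectral edge.

Our main observation is that, given a minor, adding one row moves $\mu$ by at most $\tau/n$, where $\tau$ has an exponential tail. The same variables $\tau$ control the derivatives of $\mu$ and the difference $\mu-\La$. These estimates are conditional on the minor. They therefore survive a change of measure by any weight $w(\mu)$ that varies slowly on the scale $1/n$, however rare the event on which this weight is concentrated.

We then replace the entries one by one, as in \cite{C,TV}. The idea of keeping the small probability in every error term is taken from \cite{EX}. Third moments are removed by a second expansion, which plays the role of the expansion of unmatched indices in \cite{SX}. Large entries are treated as a perturbation of small rank, as in \cite{Au,LY}.

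\section{Soft edge, rows and their costs}

This section is deterministic. From now on $n$ is large and $\ep\le10^{-4}$ is fixed, with $1/\ep$ an integer. The sign $\preceq$ denotes the order of quadratic forms.

\subsection{Soft edge and its derivatives}

Put $\Sigma=\{1\}$ if $\La$ is the largest eigenvalue and $\Sigma=\{1,-1\}$ if it is the norm. Let $N_0=1.05\,|\Sigma|\,n$. For a real symmetric matrix $Y$ of any order, let $\mu_*(Y)$ be the unique $z>\lambda_{\max}(Y)$ such that $\Tr(z-Y)^{-1}=N_0$. The function $\mu_*$ is convex, because its epigraph $\{(Y,z):z\succ Y,\ \Tr(z-Y)^{-1}\le N_0\}$ is convex.

For a symmetric matrix $H$ of order $n$ or $n-1$, we put
\[
\hat H=\bigoplus_{\si\in\Sigma}\si H,\qquad \mu=\mu(H)=\mu_*(\hat H),\qquad d=\mu-\La(H).
\]
For $z>\La=\La(H)$, let $G_\si(z)=(z-\si H)^{-1}$, $G=\bigoplus_\si G_\si$ and $m_\si=n^{-1}\Tr G_\si$. Let $m$ be the average of $m_\si$ over $\si$, so that $m(\mu)=1.05$. The spectral theorem gives
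\[
\frac1{2.1n}\le d\le1,\qquad G(z')\preceq G(z)\preceq\frac{z'-\La}{z-\La}\,G(z')\quad(\La<z\le z'). \tag{3.1}
\]
We also have
\[
m_\si(z)\le2.1,\qquad z-m_\si(z)\ge0.06\qquad\text{for }z\ge\max(\mu,1.9). \tag{3.2}
\]
This is clear when $|\Sigma|=1$. Otherwise $G_{-\si}(z)\succeq1/(2z)$, and so $z-m_\si(z)\ge z+(n-1)/(2nz)-2.1$.

A superscript $(S)$ means that the rows and columns with indices in $S$ are deleted; the normalization by $n$ is kept. Schur's formula gives, for $z>\La$,
\[
\big((G_\si)_{SS}\big)^{-1}=z-\si H_{SS}-H_{SS^c}G^{(S)}_\si H_{S^cS}, \tag{3.3}
\]
\[
G_\si^{(S)}\preceq(G_\si)_{S^cS^c},\qquad 0\le m_\si-m_\si^{(S)}\le\frac{|S|}{n(z-\La)}. \tag{3.4}
\]

\head{Lemma 3.1.} {\it Let $G=(\mu_*(Y)-Y)^{-1}$, let $\Pi\ne0$ be an orthogonal projection, and put $g=\Tr\Pi G$ and $p=\Tr\Pi G^2/\Tr G^2$. Then $\partial_\Pi\mu_*(Y)=p$. If $B_j=\Pi B_j\Pi$ are symmetric and $\|B_j\|\le1$, then}
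\[
|\partial_{B_1}\cdots\partial_{B_r}\mu_*(Y)|\le C_r\,p\,g^{r-1}.
\]

\pf The first claim follows by implicit differentiation. Note that $p\le g/\|G\|$. Take a complex matrix $B=\Pi B\Pi$ with $\|B\|\le1/(20g)$ and a complex number $\zeta$ with $|\zeta|\le p/(10g)$. The matrix $\Theta=G^{1/2}(B-\zeta)G^{1/2}$ has norm at most $3/20$, and
\[
\Tr(\mu_*(Y)+\zeta-Y-B)^{-1}-N_0=-\zeta\,\Tr G^2+\Tr G^2B+\Tr G^{1/2}\Theta(1-\Theta)^{-1}\Theta G^{1/2}.
\]
We have $|\Tr G^2B|\le\frac{p}{20g}\Tr G^2$. The Hilbert--Schmidt norms of $G^{1/2}\Theta$ and $\Theta G^{1/2}$ are at most
\[
\big(\|B\|\sqrt{pg}+|\zeta|\,\|G\|^{1/2}\big)\|G\|_{HS}\le\tfrac3{20}\sqrt{p/g}\,\|G\|_{HS}.
\]
So the last two terms together have modulus less than $0.08\,(p/g)\Tr G^2$. By Rouch\'e's theorem, the left-hand side has exactly one zero $\zeta(B)$ in the disc $|\zeta|<p/(10g)$. This zero is analytic in $B$. For real symmetric $B$ it is real and equals $\mu_*(Y+B)-\mu_*(Y)$. Cauchy's inequalities complete the proof. $\square$

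\medskip
We write $\partial^r$ for any partial derivative of order $r\ge1$ in the entries $H_{ij}$, $i\le j$. Taking $\Pi=1$, we see that always
\[
|\partial^r\mu(H)|\le C_r\,n^{r-1}. \tag{3.5}
\]

\subsection{Cost of a row}

Let $H$ be of order $n$, and let $h$ be its $i$-th column without the diagonal entry.

\head{Definition 3.1.} {\it The cost $\tau_i$ of the $i$-th row is the least integer $t\in[1/\ep,n]$ such that $z=\mu^{(i)}+t/n\ge1.9$ and, for all $\si\in\Sigma$,
\[
|H_{ii}|\le\ep,\qquad|h^TG_\si^{(i)}(z)h-m^{(i)}_\si(z)|\le\ep,\qquad|G_\si^{(i)}(z)h|^2\le\ep\,\frac tn\,\Tr G^{(i)}(z)^2. \tag{3.6}
\]
If there is no such $t$, then $\tau_i=\infty$.}

\head{Lemma 3.2.} {\it Every $z\ge\mu^{(i)}+\tau_i/n$ satisfies $z>\La$ and
\[
(G_\si(z))_{ii}\le20,\qquad\Tr G(z)+\sum_\si(G_\si(z)^2)_{ii}\le N_0. \tag{3.7}
\]
In particular, $0\le\mu-\mu^{(i)}\le\tau_i/n$.}

\pf By monotonicity, it suffices to take $z=\mu^{(i)}+t/n$ with $t=\tau_i$. By (3.2) for $H^{(i)}$ and (3.6), the Schur complement $z-\si H_{ii}-h^TG_\si^{(i)}h$ is at least $0.05$. Hence $z>\La$ and $(G_\si)_{ii}\le20$.

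Put $u_\si=1+|G^{(i)}_\si h|^2$ and $\Delta=N_0-\Tr G^{(i)}(z)$. Block inversion gives
\[
\Tr G_\si=\Tr G_\si^{(i)}+(G_\si)_{ii}u_\si,\qquad(G_\si^2)_{ii}=(G_\si)_{ii}^2u_\si.
\]
It remains to show that $420\sum_\si u_\si\le\Delta$. The resolvent identity gives $\Delta\ge(t/n)\Tr G^{(i)}(z)^2$, so that $u_\si\le1+\ep\Delta$. If $\Tr G^{(i)}(z)\ge n/2$, then $\Tr G^{(i)}(z)^2\ge n/8$ by the Cauchy--Schwarz inequality. Otherwise $\Delta\ge n/2$. In both cases $\Delta\ge t/8\ge1250$, and therefore $840(1+\ep\Delta)\le\Delta$.

Finally, $\mu^{(i)}\le\mu$ by (3.4). $\square$

\head{Lemma 3.3.} {\it Let $|S|\le3$ and $\tau=\max_{i\in S}\tau_i<\infty$. Let $B$ be symmetric and supported on $S\times S$, with $\|B\|\le\ep$. Then, for derivatives in the entries of $S\times S$,}
\[
|\mu(H+B)-\mu(H)|\le\tau/n,\qquad|\partial^r\mu(H+B)|\le C_r\,\tau^r/n.
\]

\pf Let $\Pi$ be the projection on the coordinates $S$ in all blocks of $\hat H$. Put $z=\mu+\tau/n$ and $G=G(z)$. By (3.7), $\Tr\Pi G\le120$. Hence every symmetric $B'=\Pi B'\Pi$ with $\|B'\|\le2\ep$ satisfies
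\[
0\prec(z-\hat H-B')^{-1}\preceq(G^{-1}-2\ep\Pi)^{-1}\preceq G+4\ep\,G\Pi G\preceq2G. \tag{3.8}
\]
By (3.7), the trace of $G+4\ep G\Pi G$ is at most $N_0$. Thus $\mu_*(\hat H\pm B')\le z$, and convexity gives $|\mu_*(\hat H+B')-\mu|\le\tau/n$.

We apply Lemma 3.1 to $Y=\hat H+\hat B$. By convexity,
\[
p\le\ep^{-1}\big(\mu_*(Y+\ep\Pi)-\mu_*(Y)\big)\le2\tau/(\ep n).
\]
Since $z-\mu_*(Y)\le2\tau/n$, relation (3.8) and the analogue of (3.1) for $Y$ give $g\le240(1+4.2\tau)$. $\square$

\head{Lemma 3.4.} {\it If $\mu\le2+4\ep$, then $\tau_i>\ep nd$ for at least $n/1000$ indices $i$.}

\pf Suppose that $\tau_i\le\ep nd$. Then $nd\ge1/\ep$. By Lemma 3.2, the point $z=\mu^{(i)}+\tau_i/n$ lies in $[\mu,\mu+\ep d]$. By (3.1) and (3.4),
\[
m^{(i)}(z)\ge\frac{1.05}{1+\ep}-\frac1{nd}\ge1.05-3\ep.
\]
By (3.3) and (3.6), the average of $1/(G_\si(z))_{ii}$ over $\si$ is at most $z-m^{(i)}(z)+2\ep\le0.951$. Hence the average of $(G_\si(\mu))_{ii}$ over $\si$ is at least $1/0.951$. The sum of these averages over all $i$ equals $1.05\,n$. So there are at most $0.951\cdot1.05\,n<0.999\,n$ such indices. $\square$

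\section{Estimates of probabilities and proofs of the theorems}

We work under the hypotheses of Theorem 2.3. Constants $c,C$ depend on $K$ and $\ep$ only. Since $L\ge C\log n$, powers of $n$ can be absorbed in $e^{-cL}$. We may assume that $K\ge10$ and $U\ge\max(e^{60},\ep^{-1/2})$, because this changes $L$ by a bounded factor. Put $\eta=L/n\le\ep$, and note that $1\le V\le KU$.

Let $\CX$ be the class of all random matrices that satisfy the hypotheses with these $K$ and $U$ and have $\E\xi_{ij}^4\le3V$ for $i<j$. It contains $W$. It is stable under changing the sign of an entry, and under exchanging entries between independent members.

\subsection{Estimate of the costs}

Let $\beta>0$ be a small constant, and put
\[
k=\lceil2\beta L/\log U\rceil,\qquad\kappa=\tfrac15\beta\log(1/\beta),\qquad[M]=\max_{|S|\le k}\|M_{SS}\|.
\]
We call a matrix $M\succeq0$ {\it $t$-admissible} if
\[
\Tr M\le3n,\qquad\|M\|\le n/t,\qquad[M]\le40L/t.
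\]

\head{Lemma 4.1.} {\it The following holds for all sufficiently small $\beta$. Let $X\in\CX$, let $S,S'$ be disjoint, let $v\in\mathbb R^S$ be a unit vector, and put $h=X_{S'S}v$. If $2/\beta\le t\le L$ and $M$ is non-random and $t$-admissible, then}
\[
\P\{|h^TMh-n^{-1}\Tr M|>\ep/2\}\le e^{-\kappa t},\qquad\P\{|v^TX_{SS}v|>\ep/2\}\le e^{-\kappa L}.
\]

We fix such a $\beta\le\min(e^{-180},\ep/3)$. We call $H$ {\it regular} if $1.9\le\La\le3$, $d<\eta$, and
\[
\big\|\big(G_\si(z)_{SS}\big)^{-1}-\theta(z)\big\|\le7\sqrt\ep\quad\text{for all }\si\in\Sigma,\ 1\le|S|\le k,\ \La+\eta\le z\le1/\ep. \tag{4.1}
\]
In this case $[G_\si(z)]\le2$ for the same $z$.

\head{Lemma 4.2.} {\it Let $X\in\CX$, and let $H$ be $X$ or one of its minors $X^{(i)}$. The probability that $\La(H)\le3$ and $H$ is not regular is at most $e^{-cL}$.}

\medskip
These two lemmas are proved in Section 5. Let $\Omega$ be the event that all minors $X^{(i)}$ are regular and all $\tau_i\le L$.

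\head{Lemma 4.3.} {\it For $X\in\CX$, we have $\P(\{\La\le3\}\setminus\Omega)\le e^{-cL}$, and $d\le2\eta$ on $\Omega$. There is $c_1>0$ such that every bounded function $w>0$ with $|w'|\le c_1nw$ satisfies}
\[
\E\big[w(\mu)e^{c_1\tau_i};\Omega\big]\le C\,\E w(\mu). \tag{4.2}
\]

\pf We condition on a regular minor $X^{(i)}$ and mark its characteristics by a prime. Let $t$ be an integer with $2/\beta\le t\le L$, and let $z=\mu'+t/n$. Then $t/n\le z-\La'\le2\eta$. Consider the matrices
\[
G'_\si(z)\qquad\text{and}\qquad\frac nt\,\frac{G'_\si(z)^2}{\Tr G'(z)^2}.
\]
Their traces are at most $2.1n$ and $n/t\le\ep n/2$, respectively. Since $\Tr G'(z)^2\ge(z-\La')^{-2}$, both are dominated by $(n/t)(z-\La')G'_\si(z)$. This matrix has norm at most $n/t$. By (3.1), it is in turn dominated by $(2L/t)\,G_\si'(\La'+2\eta)$. So both matrices are $t$-admissible, and Lemma 4.1 bounds the probability that (3.6) fails. We obtain
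\[
\P\{\tau_i>t\mid X^{(i)}\}\le Ce^{-\kappa t},\qquad0\le t\le L. \tag{4.3}
\]
Since $\La'\le\La$, the first claim follows from (4.3) and Lemma 4.2. On $\Omega$ we have $\mu\le\mu'+\eta\le\La+2\eta$.

Take $c_1=\kappa/4$. By Lemma 3.2, the ratio $w(\mu)/w(\mu')$ lies between $e^{-c_1\tau_i}$ and $e^{c_1\tau_i}$. Put $w_0=\E[w(\mu');X^{(i)}\text{ is regular}]$. By (4.3), the left-hand side of (4.2) is at most $Cw_0$, while $\E w(\mu)\ge cw_0$. $\square$

\subsection{Replacement of the entries}

Let $y\le2+\ep$ and $s=c_2n/V$, where the constant $c_2\le\ep c_1$ will be chosen below. Then $s\ge cL$. We define
\[
f(z)=\frac1{1+e^{-s(z-y)}},\qquad w=f(1-f),\qquad\bar w=\sup_{X\in\CX}\E w(\mu(X)).
\]
These functions satisfy $|w'|\le sw$ and, for $j\ge1$,
\[
\tfrac14e^{-s|z-y|}\le w(z)\le e^{-s|z-y|},\qquad|f-\mathbf 1_{(y,\infty)}|\le2w,\qquad|f^{(j)}|+|w^{(j)}|\le C_js^jw. \tag{4.4}
\]

\head{Lemma 4.4.} {\it Let $F$ be $f\circ\mu$ or $w\circ\mu$. For $X\in\CX$,
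\[
|\E F(X)-\E F(W)|\le C_0\,c_2\,\bar w+e^{-cL}, \tag{4.5}
\]
where $C_0$ does not depend on $c_2$.}

\pf Put $\CR=(s/n)\bar w+e^{-cL}$. Let $|S|\le3$. Let $\tilde X$ be obtained from a matrix $X\in\CX$ by replacing at most two entries of $X_{SS}$, together with their transposes, by constants of modulus at most $\ep/4$. We claim that, for derivatives in the entries of $S\times S$,
\[
\E|\partial^rF(\tilde X)|\le C\CR,\qquad1\le r\le6. \tag{4.6}
\]
By (3.5) and (4.4), we always have $|\partial^rF|\le Cn^6w(\mu)$. So we may discard events of probability $e^{-cL}$. By (2.6), we may thus assume that $\|\tilde X-X\|\le\ep$. If $\La(X)>3$, then $w(\mu(\tilde X))\le e^{-s/2}$. By Lemma 4.3, only the event $\Omega$ remains. There Lemma 3.3 and the chain rule give
\[
|\partial^rF(\tilde X)|\le C\,\frac sn\,\tau^6e^{s\tau/n}\,w(\mu(X)),\qquad\tau=\max_{i\in S}\tau_i.
\]
Now (4.6) follows from (4.2).

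We pass from $X$ to an independent $W$ one entry at a time. All intermediate matrices belong to $\CX$. Consider the step at the position $(i,j)$. Let $X^u$ be the current matrix with this entry set equal to $u$, and let $\Phi(u)=\E F(X^u)$. We expand $\Phi$ at zero. The remainder is bounded by means of (4.6) when $|u|\le\ep/4$. Larger values of the entry contribute $e^{-cL}$, by (2.6).

If $i=j$, the means agree, so the step changes $\E F$ by at most $C\CR/n$. If $i<j$, two moments agree, and the change is at most
\[
Cn^{-3/2}|\Phi'''(0)|+CVn^{-2}\CR. \tag{4.7}
\]
Let $O$ be the diagonal matrix that reverses the sign of the $i$-th coordinate. Since $F(OHO)=F(H)$, we have
\[
2\Phi'''(0)=\E(\partial_{ij}^3F)(X^0)-\E(\partial^3_{ij}F)(OX^0O).
\]
The matrix $OX^0O$ is obtained from $X^0$ by reversing the signs of the entries $(i,l)$, $l\ne i,j$. We reverse them one at a time. Each reversal preserves two moments. By (4.6) for $\partial_{il}^3\partial_{ij}^3F$, it changes the expectation by at most $Cn^{-3/2}\CR$. Thus $|\Phi'''(0)|\le Cn^{-1/2}\CR$. Inserting this in (4.7) and summing over all steps, we get the bound $CV\CR$, which is (4.5). $\square$

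\medskip
We choose $c_2$ so that $C_0c_2\le1/2$. Taking the supremum over $X$ in (4.5) with $F=w\circ\mu$, we obtain
\[
\bar w\le2\,\E w(\mu(W))+e^{-cL}. \tag{4.8}
\]

\subsection{Proof of Theorem 2.3}

We take $\ep=10^{-4}$ and $y=2+xn^{-2/3}$. The condition on $x$ ensures that $y\le2+\ep$. Let $\Omega'=\Omega\cap\{\mu\le2+4\ep\}$. By Lemma 3.4, $e^{sd}\le(1000/n)\sum_ie^{c_1\tau_i}$ on $\Omega'$. Hence (4.2) gives, for every $X\in\CX$,
\[
\E[w(\mu)e^{sd};\Omega']\le C\,\E w(\mu). \tag{4.9}
\]
By Lemma 4.3, the event $\{\La\le y<\mu\}$ is contained in $\Omega'$ up to probability $e^{-cL}$. On this event $4w(\mu)e^{sd}\ge1$. So (4.4) and (4.9) show that $\P\{\La(X)>y\}$ differs from $\E f(\mu(X))$ by at most $C\bar w+e^{-cL}$. Together with (4.5) and (4.8), this yields
\[
|\P\{\La(X)>y\}-Q_n(y)|\le C\,\E w(\mu(W))+e^{-cL}. \tag{4.10}
\]

The rest of the argument concerns $W$ only. The complement of $\Omega'$ contributes at most $e^{-3\ep s}+e^{-cL}$ to $\E w(\mu)$. Since $w(\mu)\le w(\La)e^{sd}$, the Cauchy--Schwarz inequality and (4.9) give
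\[
\big(\E[w(\mu);\Omega']\big)^2\le C\,\E w(\mu)\,\E w(\La).
\]
Therefore $\E w(\mu)\le C\,\E w(\La)+e^{-cL}$.

Put $s_x=n^{2/3}\sqrt{1+x}$ and $\rho=s_x/s=c_2^{-1}V\sqrt{1+x}\,n^{-1/3}$. By hypothesis, $\rho$ is as small as we wish. Lemma 5.1 below shows that
\[
-Q_n'(z)\le Cs_x\,e^{Cs_x|z-y|}\,Q_n(y)\qquad\text{for }|z-y|\le\tfrac12(1+x)n^{-2/3}.
\]
Consequently,
\[
\E w(\La(W))\le C\rho\,Q_n(y)+\exp\{-(1+x)^{3/2}/(2\rho)\}.
\]
By the same lemma, $Q_n(y)\ge\exp\{-C(1+x)^{3/2}\}$. Hence the last term and $e^{-cL}$ are both at most $C\rho\,Q_n(y)$, if the constant $c$ in the theorem is small enough. Now (4.10) gives (2.7). $\square$

\subsection{Truncation and proof of Theorem 2.1}

Assume (1.3) and fix $\delta\in(0,1]$. We call $a_{ij}$ {\it large} if $|a_{ij}|>u:=\delta\sqrt n$. Let $a'$ have the law of $a$ conditioned on $|a|\le u$. Let $A'$ be obtained from $A$ by replacing each large entry by an independent copy of $a'$. By (1.3), $\E a'=o(n^{-3/2})$, and the standard deviation of $a'$ is $\varsigma=1+o(1/n)$. Therefore
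\[
A'=\varsigma X+\E A',\qquad\|\E A'\|=o(1/n), \tag{4.11}
\]
where the entries of $\sqrt nX$ are centered and have variance one. Suppose that
\[
\E\big[(1+|a|^3)e^{3a^2/U^2};\ |a|\le u\big]\le K'. \tag{4.12}
\]
Then $X$ satisfies the moment condition in (2.6), with $K$ depending only on $K'$. By Lemma 5.1, a shift of the level by $1/n$ multiplies $Q_n$ by $1+O(\sqrt{1+x}\,n^{-1/3})$. So (2.7) holds for $A'$ as well, when $x\ge0$.

\medskip
{\it (i) implies (ii).} After rescaling $\ell$, we may assume that $\E e^{\ell(|a|)}<\infty$. Take $\delta=1$ and $U^2=\max(1,6n/\ell(\sqrt n))$. Then $3t^2/U^2\le\ell(t)/2$ for $1\le t\le\sqrt n$. All moments of $a$ are finite, so (4.12) holds and $V$ is bounded. Also $L\asymp\ell(\sqrt n)$. Finally, by Lemma 5.1,
\[
\P\{A\ne A'\}\le Cn^2e^{-\ell(\sqrt n)}\le n^{-1}Q_n(2+xn^{-2/3})
\]
when $x^{3/2}\le c\,\ell(\sqrt n)$ and $c$ is small. This proves (2.2).

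\medskip
{\it (ii) implies (iii),} because $\ell(\sqrt n)=O(n)$.

\medskip
{\it (iii) implies (i).} We have $\sqrt n\,\La(A)\ge|a_{12}|+(a_{11}+a_{22})/2$. So for every sequence as in (iii) and all large $n$,
\[
T(4\sqrt n)\le2P_n(3)\le C\exp(-cx_n^{3/2}).
\]
Put $g_n=-\log T(4\sqrt n)/\ell(\sqrt n)$. Suppose that $g_n\to0$ along a subsequence. Choosing $x_n^{3/2}=\sqrt{g_n}\,\ell(\sqrt n)$ on it, we contradict the last inequality, since $g_n\ell(\sqrt n)\to\infty$. Hence $\liminf g_n>0$. As $\ell(2t)\le4\ell(t)$ for $t\ge1$, we get $T(t)\le e^{-c\ell(t)}$ for large $t$. Summation over dyadic intervals gives (i). $\square$

\subsection{Proof of Theorem 2.2}

We keep the notation of the previous subsection. We use the uniform convergence theorem and Potter's bounds for regularly varying functions \cite[Theorems 1.5.2 and 1.5.6]{BGT}. We choose $\ep$ first, then $\delta$, and then let $n\to\infty$.

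In each case below, $U$ will satisfy (4.12) for large $n$, with $K'$ independent of $\delta$. We will also have $C\log n\le L\le n^{1-c'}$ for some $c'>0$. By (1.3), $V=O(\log n)$. We apply (2.7) in its range, and use monotonicity and Lemma 5.1 beyond it. This gives, uniformly in $y\ge2$,
\[
\P\{\La(A')>y\}=(1+o(1))Q_n(y)+O(e^{-cL}). \tag{4.13}
\]
In the same way, $\P\{\La(X)>z\}\le CQ_n(z)+Ce^{-cL}$ for all real $z$.

Let $\mathcal G$ be the event that $X$ is regular and $\La(X)\le y-2\eta$. By Lemma 5.1, $Q_n(y-2\eta)$ is at most $Ce^{CL\eta^{1/3}}Q_n(y)$ if $y\le2+2\eta^{2/3}$, and at most $Ce^{-cL}$ otherwise. With Lemma 4.2, we get
\[
\P(\mathcal G^c)\le Ce^{CL\eta^{1/3}}Q_n(y)+Ce^{-cL}. \tag{4.14}
\]

Let $B$ be the matrix that keeps only the large entries of $A$, and let $N$ be their number on and above the diagonal. The matrices $B$ and $A'$ are independent, and $\|A-A'-B\|\le\delta\sqrt{2N}$. Put $\nu=n^2T(u)$. Then $\nu\to0$ and $\P\{N\ge j\}\le\nu^j/j!$.

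Fix an integer $r\le k/2$, put $\omega=8\sqrt\ep+\delta\sqrt{2r}$, and let $2\le y\le1/\ep-1$. If $B'$ is supported on $S\times S$ and $z>\La(X)$, then by (3.3),
\[
z\succ\si(X+B')\quad\Longleftrightarrow\quad\big(G_\si(z)_{SS}\big)^{-1}\succ\si B'_{SS}.
\]
We use this with $B'=(A-A')/\varsigma$ and $z=y\pm1/n$. By (4.1) and (4.11), on $\mathcal G\cap\{1\le N\le r\}$,
\[
\La(B)>\theta(y)+\omega\ \Longrightarrow\ \La(A)>y\ \Longrightarrow\ \La(B)>\theta(y)-\omega.
\]
Put $\pi(b)=\P\{1\le N\le r,\ \La(B)>b\}$. In each case below, $\nu e^{CL\eta^{1/3}}\to0$. So (4.13), (4.14) and independence give
\[
\begin{aligned}
P_n(y)&\ge(1-o(1))Q_n(y)+\pi(\theta(y)+\omega)-Ce^{-cL},\\
P_n(y)&\le(1+o(1))Q_n(y)+\pi(\theta(y)-\omega)+\nu^{r+1}+Ce^{-cL}.
\end{aligned} \tag{4.15}
\]

{\it Part (a).} Take $U^2=15u^2/\log n$. Then $e^{3a^2/U^2}\le n^{1/5}$ for $|a|\le u$. The region $|a|>U$ contributes at most $2n^{1/5}U^{-1/2}\E|a|^{7/2}=o(1)$ to (4.12), so this condition holds. Since $L=\log n/(15\delta^2)$, we have $e^{-cL}\le n^{-D}$ for small $\delta$. Now (2.3) follows from (4.13) and $\P\{A\ne A'\}\le\nu$.

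\medskip
{\it Part (b).} Let $-\alpha$ be the index of $T$. We keep the same $U$ and take $D>3\alpha$. It suffices to consider sequences $y=y_n$ that are bounded or tend to infinity. Put $q_n=\frac12n^2T(\theta(y)\sqrt n)$.

For bounded $y$, we use (4.15) with $r=1$. Here $L\eta^{1/3}\to0$ and $\nu^2+n^{-D}=o(q_n)$. Also
\[
\pi(\theta(y)\pm\omega)\sim(1\pm\omega/\theta(y))^{-\alpha}q_n,
\]
because the diagonal positions are negligible. Since $\omega$ is arbitrarily small, (2.4) follows.

Now let $y\to\infty$. Then $\theta(y)\sim y$, and $Q_n(y)=o(q_n)$ by Gaussian concentration. The event $\|A'\|>\sqrt y$ is impossible when $y\ge n^2$. Otherwise its probability is $O(n^{-D})=o(q_n)$, by (4.13) for the norm. We discard this event. Then $N=0$ contributes nothing to $P_n(y)$, and $N=1$ contributes $(1+o(1))q_n$. If $N=j\ge2$ and $\La(A)>y$, some entry of $B$ exceeds $y/(4j)$ in modulus. By Potter's bounds, these cases contribute at most
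\[
\sum_{j\ge2}n^2\,T\Big(\max\Big(u,\frac{y\sqrt n}{4j}\Big)\Big)\frac{\nu^{j-1}}{(j-1)!}\le Cq_n\sum_{j\ge2}\frac{j^{\alpha+1}\nu^{j-1}}{(j-1)!}=o(q_n).
\]

{\it Part (c).} Put $\ell=-\log T$, $\ell_n=\ell(\sqrt n)$ and $U^2=12u^2/\ell(u)$. Potter's bounds give $3t^2/U^2\le\ell(t)/2$ for $t_0\le t\le u$, where $t_0$ does not depend on $\delta$. The series $\sum_jj^3e^{\ell(j+1)/2-\ell(j)}$ converges, so (4.12) holds. Moreover,
\[
L\sim\delta^{\gamma-2}\ell_n/12,\qquad\nu=\exp\{-(\delta^\gamma+o(1))\ell_n\},\qquad L\eta^{1/3}=o(\ell_n).
\]
Take $D>1+\sup\theta(y)^\gamma$ and $r=\lceil D\delta^{-\gamma}\rceil$. For small $\delta$, the terms $\nu^{r+1}$ and $e^{-cL}$ in (4.15) are at most $e^{-D\ell_n}$. Since $\gamma<2$, the number $\omega$ can be made arbitrarily small. It remains to estimate $\pi(b)$ for bounded $b\ge1/2$.

If $\La(B)>b$, then $\sum_{i\le j}\min(|B_{ij}|,b)^\gamma\ge I_\gamma b^\gamma$, because $I_\gamma\le1$. By the uniform convergence theorem,
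\[
\E\big[\exp\{\ell_n\min(|a|/\sqrt n,b)^\gamma\};\ |a|>u\big]\le e^{o(\ell_n)}.
\]
We sum over the at most $n^{2r}$ choices of positions and apply Markov's inequality. This gives $\pi(b)\le\exp\{-(I_\gamma b^\gamma+o(1))\ell_n\}$.

For $\gamma\le1$, a single off-diagonal entry gives the matching lower bound. For $\gamma>1$, we choose, before $\delta$, a matrix $B^*$ with non-negative entries and norm one that nearly attains $I_\gamma$. Consider the event that $a_{ij}>bB^*_{ij}\sqrt n$ whenever $B_{ij}^*>0$, and that no other entry is large. For small $\delta$, it implies $1\le N\le r$, and also $\La(B)>b$ by the Perron--Frobenius theorem. By symmetry of the law, its probability is
\[
\exp\Big\{-\Big(b^\gamma\sum_{i\le j}(B^*_{ij})^\gamma+o(1)\Big)\ell_n\Big\}.
\]
Since $\ell(\theta(y)\sqrt n)\sim\theta(y)^\gamma\ell_n$, relation (2.5) follows from (4.15). $\square$

\section{Auxiliary statements and estimates}

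\subsection{Proof of Lemma 4.1}

We write $\|\cdot\|_q$ for the $L^q$ norm, where $q\le t$ is a positive even integer. We first compare the entries with mixtures of Gaussian variables.

Let $J$ be a random set that contains each index independently with probability $U^{-3}$. Let $R$ be the diagonal matrix with $R_j=U$ for $j\in J$ and $R_j=1$ otherwise. Put $Z=Rg$, where $g$ is an independent standard Gaussian vector. For $r\ge2$, condition (2.6) gives
\[
\E\xi_{ij}^{2r}\le Kr!\,U^{2r-3}\le K\,\E Z_1^{2r}.
\]
We say that a centered variable $Y$ is {\it dominated} if $\|Y\|_{2r}\le C\|Z_1\|_{2r}$ for all $r\ge1$. Thus the $\xi_{ij}$ are dominated. For independent dominated $Y_j$, symmetrization and expansion of the $q$-th power give
\[
\Big\|\sum_jb_jY_j\Big\|_q\le C\Big\|\sum_jb_jZ_j\Big\|_q\le C|b|\,\|Z_1\|_q\le CU\sqrt q\,|b|. \tag{5.1}
\]
The middle step follows by conditioning on $R$ and using Minkowski's inequality. Relation (5.1) holds for every even $q$. Hence the coordinates of $Y=\sqrt n\,h$ are dominated. They are independent and have variance one. Also $\|v^TX_{SS}v\|_q\le C\sqrt{q/L}$.

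Put $M_0=(t/L)M$. Then
\[
\Tr M_0\le3tU^2,\qquad\|M_0\|\le U^2,\qquad[M_0]\le40,\qquad h^TMh=\frac{Y^TM_0Y}{tU^2}.
\]
We shall prove that, if $l:=\lceil q/\log U\rceil\le k$, then
\[
\|Y^TM_0Y-\Tr M_0\|_q\le C\,tU^2\,(q/t)^{1/4}. \tag{5.2}
\]

{\it The diagonal part.} For $r\ge2$ we have $\sum_j(M_0)_{jj}^r\,\E Y_j^{2r}\le C^rr!\,t\,U^{2r}$. Bernstein's inequality \cite[Theorem 2.10]{BLM} gives
\[
\Big\|\sum_j(M_0)_{jj}(Y_j^2-1)\Big\|_q\le CU^2\sqrt{qt}.
\]
In the same way, $\|\Tr RM_0R\|_q\le CtU^2$.

\medskip
{\it The off-diagonal part.} By decoupling \cite[Section 6.1]{V}, its $L^q$ norm is at most $4\|Y^TM_0Y'\|_q$, where a prime denotes an independent copy. Two applications of (5.1) bound this by $C\|g^TRM_0R'g'\|_q$. For a fixed matrix $B$, one has $\|g^TBg'\|_q\le C(\sqrt q\,\|B\|_{HS}+q\|B\|)$. Put $\Gamma=\|RM_0^{1/2}\|^2$. Factoring $RM_0R'=(RM_0^{1/2})(M_0^{1/2}R')$, we obtain the bound
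\[
C\big(qtU^2\|\Gamma\|_q\big)^{1/2}+Cq\|\Gamma\|_q.
\]
So (5.2) will follow from
\[
\|\Gamma\|_q\le CU^2\sqrt{t/q}. \tag{5.3}
\]

Let $\mathcal E$ be the image of the unit ball under $M_0^{1/2}$. If $\zeta\in\mathcal E$, then $|\zeta|\le U$. The $l$ largest numbers $\zeta_j^2$ have sum at most $40$, so each of the others is at most $40/l$. Therefore
\[
\Gamma=\sup_{\zeta\in\mathcal E}\sum_jR_j^2\zeta_j^2\le U^2\Big(41+\frac{40\,\Xi}l\Big),\qquad\Xi=\sup_{\zeta\in\mathcal E}\sum_{j\in J}\min(l\zeta_j^2,1).
\]
The function $\zeta\mapsto\min(l\zeta^2,1)$ vanishes at zero and has Lipschitz constant $2\sqrt l$. Symmetrization and the contraction principle \cite[Section 11.3]{BLM} give
\[
\E\Xi\le l/U+4\sqrt l\,\big(U^{-3}\Tr M_0\big)^{1/2}\le8\sqrt{qt/U}.
\]
The variable $\Xi$ is a supremum of sums of independent terms with values in $[0,1]$. It is thus self-bounding, and $\log\E e^{\lambda\Xi}\le(e^\lambda-1)\E\Xi$ \cite[Theorem 6.12]{BLM}. With $\lambda=\frac12\log U$, the right-hand side is at most $8\sqrt{qt}$. Hence $\|\Xi\|_q\le C\sqrt{qt}/\log U$. This proves (5.3) and (5.2).

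\medskip
Finally, let $q$ be the least even integer not smaller than $\beta t$. Then $q\le2\beta t$, so that $l\le k$. By Markov's inequality, the first probability in the lemma is at most $(C\beta^{1/4}/\ep)^q$. For small $\beta$, this is at most $\beta^{q/5}\le e^{-\kappa t}$. The second probability is bounded in the same way, with $t=L$. $\square$

\subsection{Proof of Lemma 4.2}

We use continuity in the spectral parameter, as in proofs of the local semicircle law \cite{EYY}, but along the real axis. Consider the grid $n^{-2}\mathbb Z\cap[1.9,1/\ep]$. For each $S$ with $|S|\le k$, we take a $1/4$-net of the unit sphere of $\mathbb R^S$ with at most $9^k$ points. Since $k\le3\beta L/\log U$, the logarithm of the total number of these points is at most
\[
k\log\frac{9en}k\le\frac{3\beta L}{\log U}\Big(3\log U+\log\frac1\beta\Big)\le\frac{\kappa L}2.
\]
We apply Lemma 4.1 conditionally on $H^{(S)}$. Outside an event of probability $e^{-cL}$, the following holds for all $\si$, all such $S$ and all grid points $z$. We have $\|H_{SS}\|\le\ep$, and
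\[
\big\|H_{SS^c}G_\si^{(S)}(z)H_{S^cS}-m^{(S)}_\si(z)\big\|\le\ep
\]
whenever $G_\si^{(S)}(z)$ exists and is $L$-admissible. We assume these bounds and $\La\le3$.

Let $z_0$ be the least grid point not smaller than $\max(\mu,\La+\eta)$. Suppose that $[G_\si(z)]\le40$ at a grid point $z\ge z_0$. This is true at $z=1/\ep$. By (3.2) and (3.4), all $G_\si^{(S)}(z)$ are $L$-admissible. Since $k/L\le\ep$, relations (3.3) and (3.4) give
\[
\big\|\big(G_\si(z)_{SS}\big)^{-1}-(z-m_\si(z))\big\|\le3\ep. \tag{5.4}
\]
Then $[G_\si(z)]\le20$ by (3.2), and $[G_\si(z-n^{-2})]\le40$ by (3.1). By induction, (5.4) holds at all grid points $z\ge z_0$.

We take $S=\{j\}$ in (5.4), multiply by $(G_\si)_{jj}$ and sum over $j$. For large $n$, this gives
\[
|z-m_\si(z)-1/m_\si(z)|\le4\ep. \tag{5.5}
\]
In particular, $z_0\ge2-4\ep$. If $m_\si(z)\le1$, then $m_\si(z)=1/\theta(z')$ for some $z'$ with $|z'-z|\le4\ep$. Suppose that $m_\si(z)>1$. The function $m_\si$ is less than $1$ at $1/\ep$, and it changes by $o(1)$ between neighboring grid points. So it equals $1+o(1)$ at some grid point to the right of $z$. Then (5.5) gives $z\le2+5\ep$ and
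\[
m_\si(z)\le\theta(2+9\ep)\le1+3.1\sqrt\ep.
\]
Note that $|1/\theta(z)-1/\theta(z')|\le|z-z'|^{1/2}$. In both cases we conclude that
\[
m_\si(z)\le1.04,\qquad|m_\si(z)-1/\theta(z)|\le5.5\sqrt\ep. \tag{5.6}
\]

Since $z_0\ge2-4\ep$, we have $z_0<\max(\mu,\La+\eta)+n^{-2}$. If $d\ge\eta$, then (3.1) gives $m(z_0)\ge1.05-o(1)$, which contradicts (5.6). Thus $d<\eta$ and $\La\ge z_0-\eta-n^{-2}\ge1.9$.

For $z\ge z_0$ we have $|z-1/\theta(z)-\theta(z)|\le4\ep$. So (5.4) and (5.6) give (4.1) at the grid points, with $6\sqrt\ep$ on the right. By (3.1), relation (4.1) holds between them as well. $\square$

\subsection{Upper tail of GOE}

\noindent{\bf Lemma 5.1.} {\it Let $n$ be large, $-3/4\le x\le n^{2/3}$ and $y=2+xn^{-2/3}$. Then
\[
e^{-C(1+x)^{3/2}}\le Q_n(y)\le Ce^{-c(1+x)^{3/2}}. \tag{5.7}
\]
The function $Q_n$ is locally Lipschitz in this range, and $-Q_n'(y)\le Cn^{2/3}\sqrt{1+x}\;Q_n(y)$ almost everywhere.}

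\pf M. Ledoux and B. Rider \cite[Theorems 1 and 4]{LR} proved that, for $0<x\le n^{2/3}$,
\[
C^{-1}e^{-Cx^{3/2}}\le\P\{\lambda_{\max}(W)>y\}\le Ce^{-x^{3/2}/C}.
\]
The tail of the norm lies between this probability and twice this probability. With monotonicity, this gives (5.7).

Let $\mathcal N$ be the standard normal distribution function, and put $\psi=\mathcal N^{-1}(1-Q_n)$. Ehrhard's inequality \cite{Eh} says that $\mathcal N^{-1}$ of a Gaussian measure is concave under Minkowski combinations of convex sets. Since $\La$ is convex, $\psi$ is concave.

Put $y_0=2-n^{-2/3}$. The median of $F_1$ is about $-1.27$ \cite{J}, so $F_1(-1)>1/2$. By (1.1), $\limsup Q_n(y_0)\le2(1-F_1(-1))<1$. Hence $\psi(y_0)\ge-C$. By (5.7), $\psi(y)\le C(1+x)^{3/4}$. Using $\mathcal N'(t)\le(1+|t|)(1-\mathcal N(t))$ and concavity, we get
\[
-\frac{Q_n'(y)}{Q_n(y)}\le(1+|\psi(y)|)\,\frac{\psi(y)-\psi(y_0)}{y-y_0}\le Cn^{2/3}\sqrt{1+x}.\qquad\square
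\]

\section{Summary}

We have compared the upper tail of the spectral norm of a Wigner matrix with that of GOE. Under the conditions of Theorem 2.1, they agree as long as $x^{3/2}$ is small compared with $\ell(\sqrt n)$, and the moment condition for this is necessary as well as sufficient. For regularly varying tails that satisfy (1.3), the probability is asymptotically the sum of a Gaussian term and a term due to one large entry, at every level $y\ge2$. For the stretched exponential tails of Theorem 2.2(c), the end of the zone is found with its exact constant.

Some questions remain. For sub-Gaussian entries and fixed $y>2$ close to the edge, we bound the ratio $P_n(y)/Q_n(y)$ but do not find its limit. The error in (2.2) corresponds to a shift of the edge of order $1/n$. We expect it to be sharp in general, but have not proved this. The lower tail and Hermitian matrices are not considered here.

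\end{document}
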